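\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\Mbar{\overline{M}_{0,0}}

\begin{document}

\title[Singularities of rational curves on blow-ups of $\P^2$]
{The singularities of the rational curves counted on blow-ups of $\P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Gromov-Witten invariant is a virtual count of maps, while the classical
problems of enumerative geometry concern curves with prescribed singularities.
In the plane the two points of view agree, because the rational curves of degree
$d$ through $3d-1$ general points have only nodes [A-C], [Z].

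Let $X_r$ be the blow-up of $\P^2$ at general points $x_1,\ldots,x_r$, with
exceptional divisors $E_i$. For $\alpha=(a_1,\ldots,a_r)$, put
$n_{d,\alpha}=3d-\sum a_i-1$. Let $N_{d,\alpha}$ be the genus $0$ invariant of
the class $dH-\sum a_iE_i$ with $n_{d,\alpha}$ point conditions.
G\"ottsche and Pandharipande [G-P] computed these numbers. They proved that
$N_{d,\alpha}$ counts \emph{immersed} rational curves in $X_r$, each once, if
\begin{enumerate}
\item[(i)] $n_{d,\alpha}>0$, or
\item[(ii)] $a_i\in\{1,2\}$ for some $i$.
\end{enumerate}
This does not determine the singularities of the plane curves being counted.
An immersed curve may have tacnodes or triple points. It may also be tangent to
$E_i$, and then its image in $\P^2$ has a singular branch at $x_i$.

The purpose of this paper is to exclude both possibilities. We show that for
\emph{every} class, with neither (i) nor (ii) assumed, the plane curves have
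ordinary $a_i$-fold points at the $x_i$. Under (i) or (ii), we show that all their other
singularities are nodes. In the whole range of the theorem of [G-P],
$N_{d,\alpha}$ is therefore the number of irreducible plane curves of degree $d$
through $n_{d,\alpha}$ general points whose singularities are ordinary
$a_i$-fold points at the $x_i$ and exactly
$$\delta_{d,\alpha}=\binom{d-1}{2}-\sum_{i=1}^r\binom{a_i}{2}$$
further nodes (Theorem \ref{main}). We also give explicit configurations, defined over
$\Q$, on which all invariants with $n_{d,\alpha}>0$ count nodal curves
simultaneously (Theorem \ref{explicit}).

The argument has two parts. First we prove Zariski's theorem for
rational curves of anticanonical degree at least $2$ on any rational surface
with a nonsingular anticanonical curve $F$ meeting all other curves (Theorem
\ref{zariski}). The bound $2$ is sharp. A singular point of a moving curve
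traces out a curve, so it must eventually reach $F$. There a triple point is
excluded by the intersection number, and a tacnode by the residue theorem.
In the second part we study the rigid curves along the $E_i$. A point of tangency with
$E_i$ turns out to be a critical point of the polynomial whose roots lie
over another exceptional divisor. A degeneration sends the critical point to
infinity while the roots stay bounded, contrary to the Gauss-Lucas theorem.

The usual proof of nodality [A-C], [Z], [H] uses sections of the normal bundle
to separate three branches. For rational curves this requires anticanonical degree at
least $4$; see [K-S] and [D-S] for general statements and refinements. Del Pezzo
surfaces are studied in [D-S] and [I-K-S], and families of curves already known to be nodal on $X_r$ in
[G-L-S]. In anticanonical degree $2$, the closest result we know is due to
Greer, Helfer, and Sheridan [G-H-S]. They prove, using multiplier ideals, that
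general rational bisections of a general rational elliptic surface are nodal.
Two of our tools come from [G-P]. One is the specialization of the $x_i$ to a
cubic, attributed there to Koll\'ar and to Caporaso and Harris. The other is the
complete family obtained by translating the $x_i$ along the cubic, by which [G-P] show that
the curves are nonsingular along the $E_i$.

We do not settle the question, raised at the end of [G-P], whether
multiplicities occur when both (i) and (ii) fail. What we can prove about those
classes is collected in section \ref{rest}.

\section{Notation and Background}

\subsection{Spaces of maps}
We work over $\C$. For a nonsingular projective surface $X$ and a class $\beta$,
let $M^\#(X,\beta)\subset\Mbar(X,\beta)$ be the open set of maps with domain
$\P^1$ which are birational onto their images. Such a map is called \emph{nodal}
if its image has only ordinary double points. Put $k=-K_X\cdot\beta$. The
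following facts are standard ([A-C]; see [D-S, \S2]).
\begin{enumerate}
\item[(D1)] Every component of $M^\#(X,\beta)$ has dimension at least $k-1$.
An immersion has normal bundle $\cO(k-2)$. If $k\geq1$, then $M^\#(X,\beta)$ is
nonsingular of dimension $k-1$ at every immersion.
\item[(D2)] Let $V\subset M^\#(X,\beta)$ be irreducible of positive dimension.
Let $b$ be the degree of the ramification divisor of its general member. Then
$\dim V\leq k-1-b$.
\end{enumerate}
So for $k\geq2$ every component has dimension $k-1$, and its general member is an immersion.

Let $\cB_r$ be the space of $r$ distinct ordered points of $\P^2$, and let $X_x$ be the
blow-up at $x\in\cB_r$. We write $(d,\alpha)$ for $dH-\sum a_iE_i$ and always assume $d>0$ and
$a_i\geq0$. A map $\mu\in M^\#(X_x,(d,\alpha))$ is called \emph{ordinary} if each
divisor $\mu^*E_i$ is reduced and is mapped injectively by $\mu$. Equivalently, the
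plane curve has $a_i$ nonsingular branches with distinct tangents at $x_i$.

The relative space of stable maps of a family of surfaces is proper over the base.
The birational, the nodal, and the ordinary maps form open subsets of it. We obtain:
\begin{enumerate}
\item[(S)] The parameters for which \emph{all} stable maps of a given class are
birational (or nodal, or ordinary) form a Zariski open set. So do the parameters for which no such map exists.
\end{enumerate}

We use three results of [G-P].
\begin{enumerate}
\item[(G1)] For general $x$, the stable maps of class $(d,\alpha)$ through
$n_{d,\alpha}\geq0$ general points are finite in number and lie in $M^\#$. Their
images are nonsingular at these points (Lemmas 4.3 and 4.5).
\item[(G2)] If $n_{d,\alpha}>0$, then $N_{d,\alpha}=N_{d,(\alpha,1)}$. If
$n_{d,\alpha}=0$ and $\Mbar(X_x,(d,\alpha))$ consists of birational immersions of
$\P^1$, then their number is $N_{d,\alpha}$ (Theorem 3.6 and Proposition 3.2, with deformation invariance).
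\item[(G3)] Let $F\subset\P^2$ be a nonsingular cubic. Every curve in the ruled surface
$\P(T_{\P^2}|_F)$ meets the section given by the tangent directions of $F$ (Lemma 4.7).
\end{enumerate}

\subsection{Anticanonical pairs}
A \emph{pair} $(X,F)$ is a nonsingular projective rational surface together with a
nonsingular connected curve $F\in|-K_X|$. The genus of $F$ is $1$. The pair is
\emph{admissible} if $F$ meets every irreducible curve in $X$.

\begin{lem}\label{adm}
\begin{enumerate}
\item[(a)] Let $x_1,\ldots,x_r$ be distinct points of a nonsingular plane cubic $F$ such that
\begin{equation}\label{star}
\cO_F(e)\not\cong\cO_F\Big(\sum m_ix_i\Big)\qquad\text{for all } e>0,\ m_i\geq0 .
\end{equation}
Then $X_x$, with the strict transform of $F$, is admissible.
\item[(b)] The blow-up of an admissible pair at a very general point of $F$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
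(a) An irreducible curve disjoint from $F$ is not exceptional. Its degree $e$ and its multiplicities
$m_i$ would violate (\ref{star}).

(b) Let $p$ be the point. A curve in the blow-up disjoint from $F$ comes from a curve
$\Gamma\subset X$ with $\Gamma|_F=mp$ and $m>0$. Since $\mathrm{Pic}(X)$ is
countable, this happens for only countably many $p$.
\end{proof}

\begin{lem}\label{low}
Let $(X,F)$ be a pair and $\mu:C\to X$ an unpointed genus $0$ stable map with
$k=\deg\mu^*\cO(F)\in\{1,2\}$.
\begin{enumerate}
\item[(a)] The scheme $\mu^{-1}(F)$ is finite of length $k$. If $k=1$, it is a
nonsingular point of $C$ at which $\mu$ is transverse to $F$.
\item[(b)] Let the pair be admissible. If $k=1$, then $\mu\in M^\#$. If $k=2$, then
$C$ is irreducible or has exactly two components, each of degree $1$ on $F$.
\end{enumerate}
\end{lem}

\begin{proof}
No component maps onto $F$. So a noncontracted component has nonnegative degree
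on $F$, and positive degree if its image meets $F$. By stability, a maximal connected
contracted subcurve meets at least three noncontracted components. It therefore cannot
map into $F$, and in the admissible case it cannot exist. A node over $F$
contributes at least $2$ to the degree. The assertions follow.
\end{proof}

\subsection{Normal fields as differentials}\label{forms}
Let $(X,F)$ be a pair, and let $\omega$ be a $2$-form generating $K_X(F)$. Near a point of
$F$ we use coordinates $(u,v)$ with $F=\{v=0\}$ and
$$\omega=h\,du\wedge\frac{dv}{v},\qquad h|_F=1 .$$
Then $du|_F$ is a fixed nonzero holomorphic $1$-form on $F$.

Let $\cC\to\Delta$ be a family of nonsingular rational curves over a disc with coordinate $s$.
Let $\mu:\cC\to X$ send no fiber into $F$. Contract $\mu^*\omega$ with a local lift of
$\partial/\partial s$ and restrict to the fiber $\cC_s$. The result does not depend on the
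lift, and is a section
$$\eta_s\in H^0\big(\cC_s,K_{\cC_s}(\mu^*F)\big).$$
Let $z$ be a section of the family and $q=\mu\circ z$. Taking the lift tangent to $z$, we find
\begin{equation}\label{eta}
\eta_s(w)=\omega\big(q'(s),d\mu(w)\big)\qquad\text{for } w\in T_{z(s)}\cC_s .
\end{equation}
Near $F$, this is to be read after multiplying both sides by $v$.

Suppose $\mu^*F=mz$ near $z$. If $t$ is a local equation of $z$, then $v\circ\mu$ is a unit
times $t^m$, and
$\eta_s=h\,(\partial_su\;d\log v-\partial_s\log v\;du)$.
Hence $\eta_s$ has at most a simple pole at $z(s)$, and
\begin{equation}\label{res}
\mathrm{Res}_{z(s)}\,\eta_s=m\,du\big(q'(s)\big).
\end{equation}

\section{Moving curves on anticanonical surfaces}

\begin{thm}\label{zariski}
Let $(X,F)$ be an admissible pair, and let $-K_X\cdot\beta\geq2$. Then the general member of
every component of $M^\#(X,\beta)$ is nodal.
\end{thm}

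The surface is not assumed to be general. The bound is sharp: a Del Pezzo
surface of degree $1$ is admissible, and its anticanonical pencil may have a cuspidal
member. The main case is that of degree $2$.

\begin{lem}\label{two}
Theorem \ref{zariski} holds if $-K_X\cdot\beta=2$.
\end{lem}

\begin{proof}
Let $V$ be a component. It is a curve. After a finite base change, its closure in
$\Mbar(X,\beta)$ is swept out by a family of stable maps
$$\pi:\cC\to B,\qquad \mu:\cC\to X$$
over a nonsingular connected projective curve $B$. Distinct points of $V$ have distinct images, so
$\mu$ is dominant.

By Lemma \ref{low}, the line bundle $\omega_\pi(\mu^*F)$ has degree $0$ on every
component of every fiber. It is therefore pulled back from $B$. Over a small disc $\Delta$
about any point of $B$, it has a nowhere vanishing section $\theta$. For general $s\in\Delta$,
\begin{equation}\label{theta}
\eta_s=c(s)\,\theta_s ,
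\end{equation}
and $c(s)\neq0$ because $\mu$ is dominant. Thus $\mu^*\omega$ generates
$K_{\cC}(\mu^*F)$ along a general fiber, which means that $\mu$ is \'etale there. In
particular, the general member is an immersion, and $\mu$ contracts no section of $\pi$.

Suppose the general member is not nodal. Its image then has a point with at least three branches, or
a point with two tangent branches. After a further base change, these branches are given by
distinct sections $z_1,z_2,z_3$, respectively $z_1,z_2$, with a common image
$q=\mu\circ z_j:B\to X$. Since $q$ is not constant, $q(B)$ is a curve. By
admissibility, some point $0\in B$ satisfies $q(0)\in F$. Let $s$ be a coordinate on a disc
$\Delta$ centered there.

The cycles $D_s=\mu_*\cC_s$ form a family of divisors on $X$, and $D_0$ does not contain $F$.
Multiplicity is upper semicontinuous, so the number of branches at $q(s)$, for general $s$, is at most
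$$\mathrm{mult}_{q(0)}D_0\leq(D_0\cdot F)_{q(0)}\leq D_0\cdot F=2 .$$
This excludes three branches. We are left with two tangent branches, and
$D_0$ meets $F$ only at $q(0)$.

Take coordinates $(u,v)$ centered at $q(0)$ as in section \ref{forms}. Choose a small
$\epsilon_1>0$. Then choose $\epsilon_2$ and $\Delta$ so small that no $D_s$ meets
$\{|u|=\epsilon_1,\ |v|\leq\epsilon_2\}$. Let
$$\cN=\pi^{-1}(\Delta)\cap\mu^{-1}\{|u|<\epsilon_1,\ |v|<\epsilon_2\}.$$
The map $(v,s):\cN\to\{|v|<\epsilon_2\}\times\Delta$ is proper. It is finite because no
component of a fiber is contracted, and flat because $\cN$ is Cohen-Macaulay. Its fiber over
$(0,0)$ is $\cC_0\cap\mu^{-1}(F)$, which has length $2$. Hence $\cN$ is a double cover,
possibly disconnected, with an equation
$$\xi^2=R(v,s).$$
The sheaf $\omega_\pi$ is generated on $\cN$ by $dv/\xi$, and also by $v\theta$. Therefore
$$v\theta=\big(P(v,s)+Q(v,s)\,\xi\big)\frac{dv}{\xi},$$
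where $P$ and $Q$ are holomorphic and $P+Q\xi$ vanishes nowhere on $\cN$.

For general $s$, the poles of $\theta_s$ on $\cC_s\cong\P^1$ all lie in $\cN$ over $v=0$. The
trace of $\theta_s$ to the $v$-disc is $2Q(v,s)\,dv/v$. By the residue theorem,
$Q(0,s)=0$. So $Q(0,0)=0$, and since $P+Q\xi$ is a unit,
\begin{equation}\label{unit}
P(0,0)\neq0 .
\end{equation}

Now let $s$ be small and general. The distinct points $z_1(s),z_2(s)$ of $\cN$ have the same
$v$-coordinate $v_0(s)$. Their $\xi$-coordinates are thus $\pm\xi_0$ with $\xi_0\neq0$, and $v$ is a
local parameter on $\cC_s$ at both points. Let $w_j=\partial/\partial v\in T_{z_j(s)}\cC_s$. The
vectors $d\mu(w_1)$ and $d\mu(w_2)$ are proportional, because the branches are tangent. Both
have $v$-component $1$, so they are equal. By (\ref{eta}) and (\ref{theta}), $v\theta$ takes the
same value on $w_1$ and $w_2$. That is,
$$\frac{P}{\xi_0}+Q=-\frac{P}{\xi_0}+Q\qquad\text{at }(v_0(s),s).$$
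Hence $P(v_0(s),s)=0$. Since $v_0(0)=0$, letting $s\to0$ contradicts (\ref{unit}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{zariski}]
We use induction on $k=-K_X\cdot\beta$. Let $k\geq3$, and let $V$ be a component. The normal
bundle $N=\cO(k-2)$ of an immersion in $V$ satisfies $H^1(N(-z_1-z_2))=0$. Evaluation at one
point, or at two distinct points, is therefore a smooth map on the corresponding space of pointed
immersions. In particular, the triples $(\mu,z_1,z_2)$ with $z_1\neq z_2$ and $\mu(z_1)=\mu(z_2)\in F$ form a
set of dimension at most $(k+1)-3<\dim V$. So there is a dense open set $V^\circ\subset V$
of immersions whose images are nonsingular along $F$.

These images cover an open subset of $X$ which meets $F$. Choose $\mu\in V^\circ$ passing
through a very general point $p\in F$. The blow-up $X'$ of $X$ at $p$ is admissible by Lemma
\ref{adm}. The lift $\mu'$ of $\mu$ has anticanonical degree $k-1$ and degree $1$ on the exceptional
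curve. By induction, $\mu'$ is a limit of nodal maps to $X'$. These also have degree $1$ on the
exceptional curve, so they remain nodal in $X$. As $M^\#(X,\beta)$ is nonsingular at $\mu$, those close to $\mu$
lie in $V$. Nodality is an open condition, so the general member of $V$ is nodal.
\end{proof}

\section{The curves counted by $N_{d,\alpha}$}

\subsection{Results}

\begin{thm}\label{main}
Let $d>0$, $a_i\geq0$, and $n=n_{d,\alpha}\geq0$. Let $x_1,\ldots,x_r$ and $y_1,\ldots,y_n$ be general
points of $\P^2$. Let $C$ be an irreducible rational plane curve of degree $d$ which has
multiplicity $a_i$ at each $x_i$ and passes through all the $y_j$.
\begin{enumerate}
\item[(a)] $C$ has an ordinary $a_i$-fold point at each $x_i$ with $a_i>0$.
\item[(b)] If $n>0$, or if $a_i\in\{1,2\}$ for some $i$, then the other singularities of $C$
are exactly $\delta_{d,\alpha}$ nodes.
\end{enumerate}
In case (b), $N_{d,\alpha}$ is the number of irreducible plane curves of degree $d$ through the
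$y_j$ with precisely these singularities.
\end{thm}

\begin{thm}\label{explicit}
Let $x_1,\ldots,x_r$ be distinct points of a nonsingular cubic satisfying (\ref{star}). For every
class with $n_{d,\alpha}>0$, exactly $N_{d,\alpha}$ irreducible rational curves of class $(d,\alpha)$
pass through $n_{d,\alpha}$ general points of $X_x$. All of them are nodal.
\end{thm}

For example, take a flex as origin of the cubic and a point $p$ of infinite order. The points
$x_i=ip$ satisfy (\ref{star}) for every $r$. One may take $p=(3,5)$ on $y^2=x^3-2$.

\subsection{Transversality to $E_i$}

\begin{prop}\label{ordinary}
Let $n_{d,\alpha}=0$, and let $F$ be a nonsingular plane cubic. For general points
$x_1,\ldots,x_r$ of $F$, every map in $\Mbar(X_x,(d,\alpha))$ is ordinary.
\end{prop}

\begin{proof}
Let $\cB_F\subset\cB_r$ be the space of configurations on $F$. By Lemmas \ref{adm} and \ref{low}
and by (S), all maps lie in $M^\#$ for general $x\in\cB_F$. Suppose the Proposition fails. Then there
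are an index $i$, an irreducible variety $Z$ \'etale over $\cB_F$, and a family $\mu$ of
birational maps over $Z$ with one of the following:
\begin{enumerate}
\item[(1)] a section $z$ such that $\mu^*E_i\geq2z$ on every fiber;
\item[(2)] disjoint sections $z,z'$ such that $\mu(z)=\mu(z')\in E_i$.
\end{enumerate}
Case (2) is that of [G-P, Lemma 4.8]. We carry it along since it needs no extra work.

Each fiber has a unique point $e$ over the strict transform of $F$. Its image is determined by
$$\cO_F(\mu(e))\cong\cO_F(d)\otimes\cO_F\Big(-\sum a_jx_j\Big).$$
After shrinking $Z$, we may therefore assume that $\mu(e)$ lies on no $E_j$. Since
$a_i\leq d<3d-1=\sum a_j$, there is an index $l\neq i$ with $a_l>0$. We may also assume that the
multiplicities of the points of $\mu^*E_l$ are locally constant on $Z$. On each fiber, take a
coordinate $t$ with $t(e)=\infty$. Let $g(t)$ be the monic polynomial of degree $a_l$ whose divisor of zeros is $\mu^*E_l$.

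\emph{Step 1. In case (1), $g'(z)=0$.}
Move $x_l$ along $F$ with unit speed with respect to $du$, and keep the other points fixed. This
motion lifts to $Z$. Contracting $E_l$, we obtain a family of maps to the \emph{fixed} surface $X'$,
the blow-up of $\P^2$ at the $x_j$ with $j\neq l$. The pull-back of $F\subset X'$ is $\mu^*E_l+e$.
By (\ref{res}), the differential $\eta$ of this family has simple poles only, and has residue $m$ at a root of $g$
of multiplicity $m$. Its only other pole is $e$. Hence
$$\eta=\frac{dg}{g}.$$
The point $q=\mu(z)$ moves in the fixed curve $E_i\subset X'$ and does not lie on $F$. The image of
$d\mu$ on the fiber at $z$ is also tangent to $E_i$, since $\mu^*E_i\geq2z$. By (\ref{eta}), $\eta$ vanishes at $z$.

\emph{Step 2. The point $z$ collides with $e$.}
Take a configuration in the image of $Z$. Its translates under the group law of $F$ form a complete
curve in $\cB_F$. Choose a component of the inverse image of this curve in $Z$. After a finite base
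change, the family over that component extends to a family of stable maps over a nonsingular projective
curve $T$. The sections $z$, $z'$, and $e$ extend as well.

Over the curve of translates, the divisors $E_i$ form the ruled surface $\P(T_{\P^2}|_F)$. The
points $E_i\cap F$ form the section in (G3). The image of $\mu\circ z:T\to\P(T_{\P^2}|_F)$ dominates $F$, so it is a
curve. By (G3), there is a point $0\in T$ with
$$\mu(z(0))\in E_i\cap F .$$
By Lemma \ref{low}(a), $z(0)=e(0)$. This is a nonsingular point of the fiber, and $\mu$ is an immersion there.

\emph{Step 3. The contradiction.}
In case (2), we have $z'(0)=e(0)$ too. But in a neighborhood of $e(0)$ in the total space, $\mu$ is
injective on each fiber. This contradicts $z\neq z'$.

In case (1), restrict the family to a small disc $\Delta$ about $0$. The line bundle $\cO(e)$ defines a
morphism to $\P^1\times\Delta$ for which the inverse image of $\{\infty\}\times\Delta$ is $e$. It is an
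isomorphism on the nonsingular fibers, and contracts the components of the central fiber which do not contain $e(0)$.
Use this morphism as the coordinate $t$. The point $\mu(e(0))$ lies on $E_i$, hence not on $E_l$. The
closed set $\mu^{-1}(E_l)$ therefore misses $e(0)$, so the roots of $g$ stay bounded as $s\to0$ in $\Delta$.
By the Gauss-Lucas theorem, the roots of $g'$ lie in the convex hull of the roots of $g$. They too stay
bounded. But $z(s)$ is a root of $g'$ by Step 1, and $z(s)\to\infty$ by Step 2.
\end{proof}

\subsection{Nodality Conditions}

\begin{lem}\label{point}
Let $(X',F)$ be admissible. Let $a\in\{1,2\}$ and $-K_{X'}\cdot\beta'=a+1$. Let $X$ be the blow-up of $X'$ at
a general point $p\in X'$, with exceptional divisor $E$. Then every map in $\Mbar(X,\beta'-aE)$ is nodal.
\end{lem}

\begin{proof}
The class $\beta'-aE$ has anticanonical degree $1$. If $p$ is a very general point of $F$, all stable
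maps of this class lie in $M^\#$, by Lemmas \ref{adm} and \ref{low}. By (S), the same holds for general $p\in X'$.
Each map is then the lift of a member of $M^\#(X',\beta')$ whose image has multiplicity $a$ at $p$.

The space $M^\#(X',\beta')$ has pure dimension $a$. By Theorem \ref{zariski}, its non-nodal members form a
closed set $W$ of dimension at most $a-1$. If $a=1$, then $W$ is finite, and a general $p$ lies on none
of its curves. If $a=2$, the singular points of the curves in $W$ sweep out a set of dimension at
most $1$, which does not contain a general $p$. So every map in question is the lift of a nodal map, and is nodal.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{explicit}}
We begin with Theorem \ref{main}. By (G1), $C$ is nonsingular at the $y_j$. Blowing up these points
replaces $\alpha$ by $(\alpha,1^n)$. We may thus assume $n=0$, and in case (b) that $a_r\in\{1,2\}$.

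Proposition \ref{ordinary} gives a configuration for which all stable maps are ordinary. By (S), this
holds for general $x\in\cB_r$, which proves (a).

For (b), choose $x_1,\ldots,x_{r-1}$ very general on a nonsingular cubic, and then $x_r$ general in $\P^2$.
By Lemma \ref{point}, all stable maps are nodal for this configuration. By (S), they are nodal for
general $x\in\cB_r$. By (a), the nodes do not lie on the exceptional divisors. The genus formula shows that there
are $\delta_{d,\alpha}$ of them, and also that any irreducible curve with the stated singularities is
rational. The count follows from (G2). This proves Theorem \ref{main}.

Now let $x$ be as in Theorem \ref{explicit}, and let $n=n_{d,\alpha}>0$. Choose $y_1,\ldots,y_{n-1}$ very general on the
cubic, and then $y_n$ general. By Lemmas \ref{adm} and \ref{point}, all stable maps to $X_{(x,y)}$ of
class $(d,(\alpha,1^n))$ are nodal. By (S), the same is true for general $y$ with $x$ fixed. By (G2),
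there are $N_{d,\alpha}$ such maps. Their images in $X_x$ are nodal curves through the $y_j$.

Any other irreducible rational curve of class $(d,\alpha)$ through the $y_j$ would be singular at one of
them. Its strict transform would lie in one of finitely many classes of anticanonical degree at most
$0$. These classes contain no genus $0$ stable maps when all the $y_j$ are very general on the cubic, since
$X_{(x,y)}$ is then admissible. By (S), they contain none for general $y$. This proves Theorem \ref{explicit}. \qed

\section{Symmetries and Examples}

\subsection{Cremona equivalence}
A quadratic transformation centered at three of the $x_i$ presents $X_r$ as another general blow-up of the
plane [G-P, \S5.1]. Nodality of a curve in $X_r$ does not depend on the presentation, and Theorem
\ref{main}(a) holds in every presentation. The conclusions of Theorem \ref{main} therefore extend to each class which is
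Cremona equivalent to one satisfying (i) or (ii).

\begin{cor}
All conclusions of Theorem \ref{main} hold if $r\leq8$ or if $d\leq10$.
\end{cor}

\begin{proof}
We may assume that $n_{d,\alpha}=0$ and that all $a_i\geq3$. If $r\leq8$, the Hodge index theorem and adjunction show that an
irreducible curve of anticanonical degree $1$ is a $(-1)$-curve or has class $(3,(1^8))$. The first is
nonsingular, and the second satisfies (ii). If $r\geq9$ and $d\leq10$, the class is $(10,(4^2,3^7))$ or
$(10,(5,3^8))$. As noted in [G-P], these are equivalent to $(9,(3^8,2))$ and $(9,(4,3^6,2^2))$, which satisfy (ii).
\end{proof}

Thus every entry in the tables of [G-P] counts plane curves of a single equisingularity type.
For instance, there are exactly $2928$ irreducible septics through one general point which have an ordinary triple point and eight
nodes at assigned general points, and four further nodes. There are exactly $520$ irreducible curves of degree
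$10$ with two ordinary quadruple points and seven ordinary triple points at assigned general points, and three nodes.

\subsection{The remaining classes}\label{rest}
Suppose that $n_{d,\alpha}=0$ and that the least positive multiplicity $a$ is at least $3$. Theorem
\ref{main}(a) determines the singularities at the $x_i$. Away from these points we have only the
following bound, which extends the immersion statement of [G-P, Lemma 4.9].

\begin{prop}
For general $x$, the ramification divisor of every map in $\Mbar(X_x,(d,\alpha))$ has degree at most $a-2$.
\end{prop}

\begin{proof}
Say $a_r=a$. Suppose that for general $x$ there is a map with ramification of degree at least $b$. Fix general
$x_1,\ldots,x_{r-1}$, let $x_r$ vary, and contract $E_r$. We obtain birational maps to $X_{r-1}$ of
anticanonical degree $a+1$, with ramification of degree at least $b$. The image of each is singular at the
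corresponding point $x_r$. A reduced curve has finitely many singular points, so these maps form a family of
dimension at least $2$. By (D2), $2\leq a-b$.
\end{proof}

The first classes left open in [G-P] are $(11,(5,3^9))$ and $(11,(4^2,3^8))$. Each of their curves has ordinary
multiple points at the ten assigned points. It has at most one singular branch elsewhere, and such a branch has multiplicity $2$.
The arguments of this paper do not exclude that branch.

\end{document}
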